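# A Sharp Threshold for Zero Lag Synchronization of Mutually Coupled Lasers with Arbitrary Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three semiconductor lasers coupled optoelectronically in a line with delay. To leading order in the dissipation $\epsilon$, we find the exact coupling strength below which the outer lasers must synchronize. The threshold is proportional to $\epsilon^{3/2}$ and involves only the coupling from the middle laser to the outer ones. Below it, synchronization is exponential for every delay and every initial condition, whether the motion is regular or chaotic. Above it, every sufficiently long delay admits solutions that never synchronize, as well as synchronized solutions that are transversely unstable. Long delays therefore do not guarantee stability, contrary to an earlier claim. Both statements follow from an explicit formula for the largest transverse Lyapunov exponent that the system can have. The main step is a proof that no drive destabilizes a Kerr oscillator more than the best monochromatic drive of the same power.

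## I. Introduction

Identical oscillators that receive a common signal can forget their initial conditions and move in unison, even when the signal is chaotic [1]. Distant units can thus synchronize with no lag, although signals take a long time to pass between them. The simplest arrangement is a relay, in which two outer units communicate through a third. Zero lag synchronization has been observed in such a line of semiconductor lasers [2].

Landsman and Schwartz [3] and Landsman, Shaw and Schwartz [4] analyzed the optoelectronic relay. They estimated the sum of the two transverse Lyapunov exponents, and argued from it that the synchronized state is locally stable once the delay is long enough. Later work classified networks with long delays by their master stability function [5] and tied synchronization to the sign of an instantaneous Lyapunov exponent [6]. That exponent has to be computed along a trajectory. Even when it is negative on an attractor, embedded orbits may be transversely unstable, as Flunkert et al. found numerically for optically coupled relays [7]. Global conditions are known for diffusively coupled networks [8,9], and sufficient conditions are known for a forced Duffing oscillator to forget its initial state [10]. We know of no earlier condition for a laser relay that is both global and sharp.

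The present paper gives such a condition for the model of Refs. [3,4]. Let $\delta_2$ be the coupling from the middle laser to the outer ones, and let $\epsilon a_1$ be the damping coefficient of the outer lasers. For any fixed nonzero return coupling, the boundary of synchronization for all delays and all initial conditions is, as $\epsilon\to0$,

$$|\delta_2|=\delta_*\equiv\left(8/\sqrt3\right)^{1/2}(\epsilon a_1)^{3/2}.\tag{1}$$

It does not depend on the return coupling, or on the detuning or losses of the middle laser.

Section II introduces the model and bounds its oscillations uniformly in the delay. Section III bounds the largest transverse exponent and proves global synchronization below $\delta_*$. Section IV shows that the bound is attained at all long delays, and that stability also fails for couplings of order $\epsilon$, the scaling used in Ref. [4]. We end with limitations and open questions.

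## II. Semiconductor Laser Model and Bounds on the Oscillations

The scaled intensities $y_i$ and inversions $x_i$ obey

$$\dot y_j=x_j(1+y_j),\qquad \dot x_j=-y_j-\epsilon x_j(a_1+b_1y_j)+\delta_2y_2(t-\tau),\qquad j=1,3,\tag{2}$$

$$\dot y_2=\beta x_2(1+y_2),\qquad \dot x_2=\beta[-y_2-\epsilon\beta x_2(a_2+b_2y_2)]+\delta_1[y_1(t-\tau)+y_3(t-\tau)].\tag{3}$$

Here $a_i>b_i>0$ are loss coefficients, $\beta>0$ is the ratio of relaxation frequencies, and $\tau\ge0$ is the delay. The couplings may have either sign. Initial histories are continuous and have positive intensity, $y_i>-1$. (Reference [4] prints $b_1y_1$ in the equation for $x_3$, but its analysis uses the symmetric form above.)

With $u=\ln(1+y)$, each laser becomes a damped Toda oscillator [11],

$$\ddot u+\epsilon k(a+by)\dot u+ky=f(t),\qquad y=e^u-1.\tag{4}$$

For an outer laser, $k=1$ and $f=\delta_2y_2(t-\tau)$. For the middle laser, $k=\beta^2$ and $f=\beta\delta_1[y_1+y_3](t-\tau)$. We define a decay rate, an amplitude scale and a scaled coupling by

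$$\Gamma=\frac{\epsilon a_1}{2},\qquad \mu=\sqrt{24\Gamma},\qquad g=\frac{\delta_2}{\Gamma\mu},\qquad\text{so that}\quad g^2=\frac{\delta_2^2}{3(\epsilon a_1)^3}.\tag{5}$$

In this section and the next we fix arbitrary positive numbers $P$ and $D$, and assume $g^2\le P$ and $|\delta_1|\le D$. The positive constants $C,c,c_0$ depend only on $a_i,b_i,\beta,P,D$, and $\epsilon$ is small in terms of these. No constant of this kind depends on $\tau$ or on the solution.

We first estimate the response of one laser. Let

$$\Phi=e^u-1-u,\qquad v=\dot u+\epsilon k[(a-b)u+by],\qquad R^2=\tfrac12\dot u^2+\tfrac12v^2+2k\Phi .$$

Equation (4) gives $\dot v=f-ky$ and

$$\frac{d}{dt}R^2=f(\dot u+v)-Q,\qquad Q=\epsilon k(a+by)\dot u^2+\epsilon k^2[(a-b)uy+by^2].$$

Since $a+by>a-b$ and $uy\ge\Phi$, we have $Q\ge c\epsilon(\dot u^2+\Phi+y^2)$. Since $u^2\le C(\Phi+\Phi^2)$, it follows that $R^2\le C(Q/\epsilon+Q^2)$, and hence $Q\ge2c_0R\min(\epsilon R,1)$. Using $|\dot u+v|\le2R$, we obtain almost everywhere

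$$\dot R\le|f|-c_0\min(\epsilon R,1).\tag{6}$$

Laser output can consist of tall narrow pulses, so we measure signals by their integrals, as is done for traffic in networks [12]. We say that $f$ has type $(B,r)$ on an interval if $\int_s^t|f|\le B+r(t-s)$ for all $s\le t$ in that interval.

Suppose $f$ has type $(B,r)$ on $[t_0,t]$, with $0<r\le c_0/2$. Whenever $R\ge2r/(c_0\epsilon)$, Eq. (6) gives $\dot R\le|f|-2r$. Integrating from the last time $R$ was at that level, or from $t_0$, gives

$$R(t)\le B+\max\{2r/(c_0\epsilon),\ R(t_0)-r(t-t_0)\}.\tag{7}$$

We also have

$$\Big|\int_s^ty\Big|\le C\Big(R(s)+\int_s^t|f|\Big),\qquad \int_s^t|y|\le\frac C\epsilon\Big(R(s)+\int_s^t|f|\Big).\tag{8}$$

The first inequality follows from $ky=f-\dot v$, $|v|\le\sqrt2R$ and Eq. (6). For the second, write $|y|=y+2y_-$. The negative part satisfies $y_-\le\min(1,\sqrt{2\Phi})\le(C/\epsilon)\min(\epsilon R,1)$, and Eq. (6) bounds the integral of this.

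We now follow a signal around the loop. Take any $t_1$ in the interval of existence, and let $B$ be the least number for which $y_2$ has type $(B,3)$ on $[-\tau,t_1]$. Let $C'$ denote constants that may depend on $\epsilon$, $\tau$ and the history, but not on $t_1$. Recall that $\epsilon$ is a fixed multiple of $\mu^2$.

1. The drive of the outer lasers has type $(C\mu^3B,C\mu^3)$. By Eq. (7), $R_{1,3}\le C\mu+C\mu^3B+C'$.
2. By Eq. (8), the drive of the middle laser has type $(C/\mu+C\mu B+C',\,C\mu)$.
3. By Eq. (7), $R_2\le C/\mu+C\mu B+C'$.
4. By Eq. (8), $|\int_s^ty_2|\le C/\mu+C\mu B+C'+C\mu(t-s)$.

Because $|y_2|\le2+y_2$, step 4 implies $B\le C/\mu+C\mu B+C'$. For small $\mu$ this bounds $B$ independently of $t_1$. Every solution is therefore global and bounded.

It remains to remove the dependence on the history. The least admissible $B$ on $[t_0,\infty)$ is finite and decreases to a limit $B_\infty$ as $t_0\to\infty$. Also, the second entry of the maximum in Eq. (7) drops out after a finite time. We can thus repeat the four steps on successively later half-lines, with $B=B_\infty+1$ and $C'=0$. This gives $B_\infty\le C/\mu+C\mu(B_\infty+1)$, so $B_\infty\le C/\mu$.

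Write $h(t)=y_2(t-\tau)$. We have shown that every solution has a time $t_*$ such that

$$R_{1,3}(t)\le C\mu,\qquad\Big|\int_s^th\Big|\le\frac C\mu+C\mu(t-s)\qquad(t\ge s\ge t_*).\tag{9}$$

In particular, $h$ has type $(C/\mu,3)$ after $t_*$. However irregular the middle laser may be, its intensity $1+h$ has mean close to one on every sufficiently long window.

## III. Theory of Global Synchronization of the Outer Lasers

Along any solution, both outer lasers obey the same ordinary differential equation with the same drive $h(t)$. The question is whether that equation forgets its initial condition. Its Jacobian in the variables $(u,x)$ has trace $-\epsilon(a_1+b_1y)$, which is always negative. Areas therefore contract at every delay, and the sum of the exponents cannot decide stability. One direction may still be stretched, because the frequency of the laser depends on its amplitude.

What limits the stretching is that an intensity cannot be negative. Each of its Fourier components is at most its mean, which Eq. (9) controls. The outer lasers thus receive limited power near resonance, and we must find the most destabilizing way to spend that power.

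We begin with the equation that will govern the slow amplitude, the driven Kerr oscillator, together with its linearization:

$$A'=-A+i|A|^2A+F,\qquad w'=-w+2i|A|^2w+iA^2\bar w .\tag{10}$$

The prime denotes $\Gamma^{-1}d/dt$, and $F$ is an arbitrary function of time. Define $\varphi\in(0,1)$ and $\Lambda(P)$ by

$$P=\frac{\varphi(1+\varphi^2)^2}{1-\varphi^2},\qquad \Lambda(P)=\varphi\sqrt{\frac{1+3\varphi^2}{1-\varphi^2}}-1.\tag{11}$$

Both expressions increase with $\varphi$. The function $\Lambda$ changes sign at $\varphi^2=1/3$, that is, at $P_*=8/(3\sqrt3)$. By Eq. (5), the condition $g^2=P_*$ is Eq. (1). We also set

$$\rho_0=\frac{P}{1+\varphi^2},\quad \kappa=\frac{4\varphi}{1+\varphi^2},\quad \alpha_0=1+\kappa\rho_0=\frac{1+3\varphi^2}{1-\varphi^2},\quad m=\frac1{(1+\varphi^2)\sqrt{\alpha_0}}.\tag{12}$$

We measure $w$ with a state-dependent metric [13] and add an auxiliary function of the state. This is an established way to bound Lyapunov exponents [14]. The choice that turns out to be exact here is

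$$V(A,w)=\tfrac12\ln\!\left[|w|^2+\kappa(\operatorname{Re}\bar Aw)^2\right]-\tfrac14\ln(1+\kappa|A|^2)+m|A|^2 .\tag{13}$$

For $A\ne0$, write $A=\sqrt\rho\,e^{i\theta}$, $w=(p+iq)e^{i\theta}$ and $F=(\sqrt\rho+\xi)e^{i\theta}$, with $\xi=\xi_1+i\xi_2$. Equation (10) becomes

$$\rho'=2\sqrt\rho\,\xi_1=|F|^2-\rho-|\xi|^2,\qquad p'=-p+\frac{\xi_2}{\sqrt\rho}q,\qquad q'=-q+\Big(2\rho-\frac{\xi_2}{\sqrt\rho}\Big)p .$$

Let $\alpha=1+\kappa\rho$. The first logarithm in Eq. (13) has argument $\alpha p^2+q^2$. If $\chi$ is the polar angle of $(\sqrt\alpha\,p,q)$, differentiation gives

$$(V-m\rho)'=-1+\frac\rho{\sqrt\alpha}\sin2\chi+\frac{\kappa\sqrt\rho}{2\sqrt\alpha}\Big(\frac{\xi_1}{\sqrt\alpha}\cos2\chi+\xi_2\sin2\chi\Big).$$

Since $\alpha\ge1$, the last term is at most

$$\frac{\kappa\sqrt\rho}{2\sqrt\alpha}|\xi|\le m|\xi|^2+\frac{\kappa^2\rho}{16m\alpha}.$$

Adding $m\rho'$ cancels $m|\xi|^2$. Using $\kappa^2=16m^2\varphi^2\alpha_0$, we are left with

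$$V'\le-1+m|F|^2+U(\rho),\qquad U(\rho)=\frac\rho{\sqrt\alpha}+m\varphi^2\alpha_0\frac\rho\alpha-m\rho .$$

The function $U$ is concave, because $\kappa\rho/\sqrt\alpha=\alpha^{1/2}-\alpha^{-1/2}$ and $\kappa\rho/\alpha=1-\alpha^{-1}$. Its slope at $\rho_0$ is

$$\frac{1+\alpha_0}{2\alpha_0^{3/2}}+\frac{m\varphi^2}{\alpha_0}-m=\frac m{\alpha_0}\Big[\frac{(1+\varphi^2)^2}{1-\varphi^2}+\varphi^2\Big]-m=0 .$$

Hence $U\le U(\rho_0)=2m\varphi^2\rho_0$. Moreover, $U(\rho_0)+mP=m\rho_0(1+3\varphi^2)=\varphi\sqrt{\alpha_0}$. We conclude that

$$V'\le\Lambda(P)+m\left(|F|^2-P\right).\tag{14}$$

This inequality holds pointwise in $(A,w,F)$ and extends to $A=0$ by continuity.

Thus any bounded drive of mean power at most $P$ gives a largest exponent at most $\Lambda(P)$. The number $P_*$ is the classical threshold for bistability under a monochromatic drive [15]. Equation (14) shows that no modulation of amplitude or phase can produce an instability at lower power.

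Next we reduce an outer laser to Eq. (10). With $z=u+ix$,

$$\dot z=-iz-\Gamma(z-\bar z)-\tfrac i8(z+\bar z)^2-\tfrac i{48}(z+\bar z)^3+i\delta_2h+O(|z|^4+\Gamma|z|^2).$$

The nonresonant terms are removed by the time-independent substitution

$$z=\zeta-\tfrac i2\Gamma\bar\zeta+\tfrac18\zeta^2-\tfrac14|\zeta|^2-\tfrac1{24}\bar\zeta^2+(\text{cubic terms}).$$

The remaining coefficient of $|\zeta|^2\zeta$ is $-\frac i4(\frac1{12}-\frac12)-\frac{3i}{48}=\frac i{24}$. Setting $\zeta=\mu Z$ gives the exact equation

$$\dot Z=-iZ+\Gamma\left[-Z+i|Z|^2Z+igh(t)+\mu e_0+\mu h(t)e_1\right],\tag{15}$$

where $e_0$ and $e_1$ are smooth functions of $(Z,\bar Z,\mu,g)$ for bounded $Z$ and small $\mu$.

At time $t_*$, join the states $z_1$ and $z_3$ by a straight segment, and let every point of it evolve under the drive $h$. Near the origin $R$ is comparable to $|z|$. Equations (7) and (9) therefore show that $|Z|\le C$ on all these trajectories for all $t\ge t_*$.

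The pulses in $h$ must be smoothed before Eq. (14) is useful. Let $S(t)=igh(t)e^{it}$, let $L$ be the multiple of $2\pi$ nearest to $\mu^{-3/2}$, and put

$$F(t)=\frac1L\int_0^LS(t+s)\,ds,\qquad G(t)=\int_0^L\Big(1-\frac sL\Big)S(t+s)\,ds .$$

Then $\dot G=F-S$ and $\Gamma|G|\le C\Gamma L\le C\mu^{1/2}$. Since $e^{it}$ integrates to zero over the window, we may replace $h$ in $F$ by the positive function $1+h$. Equation (9) then gives

$$|F(t)|\le\frac{|g|}L\int_t^{t+L}(1+h)\le\sqrt P\,(1+C\mu^{1/2}).\tag{16}$$

The variable $A=Ze^{it}+\Gamma G$ satisfies the first of Eqs. (10) with this $F$, up to an error term. That term and its first derivatives in $A$ are bounded by $C\mu^{1/2}(1+|h|)$. For bounded $A$ we have $|\partial_AV|\le C$, $|\partial_wV|\le C/|w|$ and $\big|V-\ln|w|\big|\le C$. Equations (14) and (16) therefore yield

$$\dot V\le\Gamma\left[\Lambda(P)+C\mu^{1/2}(1+|h|)\right].$$

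Integrating, and using that $h$ has type $(C/\mu,3)$, we find

$$|w(t)|\le C|w(t_*)|\exp\{\Gamma[\Lambda(P)+C\mu^{1/2}](t-t_*)\}.$$

This holds for every tangent vector along the evolving segment. It therefore bounds the length of the segment, and with it the distance between the outer lasers. On a synchronized solution, $w$ is the linearized transverse perturbation. We have proved the following.

**Result 1.** *Fix $P,D>0$. There are $\epsilon_0,C>0$ such that, for $0<\epsilon<\epsilon_0$, $g^2\le P$, $|\delta_1|\le D$ and every $\tau\ge0$, every solution of Eqs. (2)–(3) satisfies*

$$\limsup_{t\to\infty}\frac1t\ln\left(|x_1-x_3|+|y_1-y_3|\right)\le\frac{\epsilon a_1}2\left[\Lambda(P)+C\epsilon^{1/4}\right].\tag{17}$$

*The largest transverse exponent $\lambda_\perp$ of every synchronized solution obeys the same bound. In particular, if $|\delta_2|\le(1-\eta)\delta_*$ with $\eta>0$ fixed and $\epsilon$ small, the outer lasers synchronize exponentially for all delays and all initial conditions.*

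## IV. Loss of Synchronization at Long Delays

To reach the bound (17), the middle laser must emit narrow pulses in step with the outer lasers, at the most destabilizing detuning. We now show that the closed loop sustains such a state. Periodic solutions of delay equations are known to reappear at larger delays [16], and the same mechanism lets us cover all long delays.

We need two facts about the free oscillator $\ddot u+ky=0$, whose energy is $E=\dot u^2/2+k\Phi$. The first is that its period increases from $2\pi/\sqrt k$ to infinity with $T'(E)>0$. This is classical [17], and Rothe's Laplace transform method [18] gives a short proof. For $k=1$, Binet's formula for the gamma function yields

$$\int_0^\infty Te^{-sE}dE=\iint e^{-sE}\,du\,d\dot u=\frac{2\pi}s\exp\int_0^\infty j(E)e^{-sE}dE,\qquad j(E)=\frac{\coth(E/2)}{2E}-\frac1{E^2}>0.$$

Hence $T'=2\pi\sum_{l\ge1}j^{*l}/l!\ge2\pi j$, where the star denotes convolution. Since $j\sim1/(2E)$, the period is unbounded. Other values of $k$ follow by rescaling time.

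The second fact is that large orbits consist of narrow pulses. For a large integer $n$, let $u_*$ be the free orbit of the middle laser with period $\ell=2\pi n$ and maximum at $t=0$. It is even in $t$, and $e^{u_*}=1+y_*$ has mean one. We claim that

$$c_n\equiv\frac1\ell\int_0^\ell e^{u_*}\cos t\,dt<1,\qquad c_n\to1\quad(n\to\infty).\tag{18}$$

Let $u_+$ and $-u_-$ be the extreme values of $u_*$, and let $t_1$ be its first positive zero. Convexity gives $k\Phi(u)\le Eu/u_+$ on $[0,u_+]$, so $t_1\le2u_+/\sqrt{2E}$. This tends to zero, since $u_+\sim\ln E$. On $[t_1,\ell/2]$ the function $u_*$ is convex and lies below its chord, so the integral of $e^{u_*}$ there is at most $\ell/(2u_-)$. The fraction of the intensity emitted outside $[-t_1,t_1]$ in one period is thus at most $1/u_-\to0$. This proves Eq. (18).

Now take $g^2=P$ and fix $\delta_1\ne0$. Fix $n$ so large that $P_n=Pc_n^2$ is as close to $P$ as desired, with $P_n\ne P_*$.

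*Response of the outer lasers.* Drive an outer laser with $h=H(\omega t)$, where $H$ is continuous and $\ell$-periodic and $\omega=1-\Gamma\Delta$. Put $Z=Ae^{-i\omega t}$ in Eq. (15). The map over one period $\ell/\omega$ is

$$A\mapsto A+\frac{\Gamma\ell}\omega\left[-(1+i\Delta)A+i|A|^2A+F_H+O(\mu)\right],\qquad F_H=\frac{ig}\ell\int_0^\ell H(s)e^{is}ds .\tag{19}$$

The remainder is $O(\mu)$ together with its derivatives in $A$. For $H=y_*$ and $\mu=0$, the zeros of the bracket are

$$A=\frac{F_H}{1+i(\Delta-\rho)},\qquad \rho\,[1+(\Delta-\rho)^2]=P_n .\tag{20}$$

The eigenvalues at a zero are $-1\pm\sqrt{(\Delta-\rho)(3\rho-\Delta)}$. Their product equals the slope of the cubic in Eq. (20).

Take the values $\varphi$ and $\rho_0$ that belong to $P_n$, and choose $\Delta_0=\rho_0+\varphi$. Then $\rho_0$ is a root. Since $2\rho_0-\varphi=\varphi\alpha_0$, its larger eigenvalue is exactly $\Lambda(P_n)\neq0$. If $P_n>P_*$, the cubic has negative slope at $\rho_0$ and so has two further simple positive roots.

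By the implicit function theorem, each simple root continues to a periodic response, depending continuously on $(\mu,\Delta,H)$ near $(0,\Delta_0,y_*)$. Along it, $y/\mu$ is close to $\operatorname{Re}(Ae^{-i\omega t})$. For the root $\rho_0$, the largest Floquet exponent divided by $\Gamma$ is close to $\Lambda(P_n)$.

*Response near a free orbit.* Here we use the subharmonic Melnikov method [19]; subharmonic responses of modulated lasers are studied in Ref. [20]. Consider

$$\ddot u+ky=\nu\left[W(\omega t)-\gamma(a+by)\dot u\right],\tag{21}$$

with $W$ continuous and $\ell$-periodic and $(\nu,\omega,\gamma,W)$ near $(0,1,\gamma_0,W_0)$. For a free orbit $u_*$ of period $\ell$ and energy $E_*$, define

$$M(\theta)=\int_0^\ell\dot u_*(t)W_0(t+\theta)\,dt-\gamma_0a\int_0^\ell\dot u_*^2\,dt .\tag{22}$$

The term containing $b$ is absent because $ky_*\dot u_*^2=-\ddot u_*\dot u_*^2$ integrates to zero. Suppose that $M$ has a simple zero $\theta_0\in[0,\ell)$.

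Use coordinates $(E,\psi)$, where the phase $\psi$ vanishes at the maximum of $u$ and advances at rate $\ell/T(E)$ on free orbits. A periodic response requires two quantities to vanish over the time $\ell/\omega$: the energy change divided by $\nu$, and the phase change minus $\ell$. Both are $C^1$ in the initial point, and they and their derivatives are continuous in the parameters. At the base parameters, the first equals $M(-\psi)$ when $E=E_*$, and the second equals $\ell^2/T(E)-\ell$. Their Jacobian determinant at $(E_*,-\theta_0)$ is

$$-M'(\theta_0)\,T'(E_*)\ne0.\tag{23}$$

The implicit function theorem gives a periodic response, which we write as $y=\tilde H(\omega t-\theta)$ with $\theta=-\psi$. Both $\tilde H$ and $\theta$ are continuous in the parameters, and $\tilde H$ is bounded in $C^1$. As $(\nu,\omega)\to(0,1)$, the phase condition forces $E\to E_*$. Hence $\tilde H\to y_*$, uniformly for $W$ near $W_0$.

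Now put the outer lasers on responses $A_1$ and $A_3$ from Eq. (20), equal or different. The middle laser obeys Eq. (21) with $\nu=\mu$, $\gamma=\epsilon\beta^2/\mu$, $\gamma_0=0$ and

$$W_0(s)=\beta\delta_1\operatorname{Re}\left[(A_1+A_3)e^{-is}\right].$$

Since $\operatorname{Re}(A_j/F_H)>0$, we have $A_1+A_3\ne0$. From $\ddot u_*=-\beta^2y_*$, the function $M$ is a sinusoid of mean zero and amplitude $\beta^3\ell c_n|\delta_1||A_1+A_3|$. It therefore has a simple zero.

*Closing the loop.* Let $\omega_0=1-\Gamma\Delta_0$, and consider the closed convex set

$$\mathcal K=\{(H,\omega):\ \|H-y_*\|_\infty\le r_0,\ |\omega-\omega_0|\le r_0\Gamma\}.$$

Given a point of $\mathcal K$, drive the outer lasers with $H(\omega t)$. Then drive the middle laser with their undelayed outputs, obtaining $\tilde H(\omega t-\theta)$. If first $r_0$ and then $\epsilon$ are chosen small, all responses are defined, $|\theta|\le2\ell$, and $\|\tilde H-y_*\|_\infty\le r_0$. These choices do not involve $\tau$.

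With the delays restored, the signal that returns to the outer lasers is $\tilde H(\omega t-2\omega\tau-\theta)$. We have a solution of Eqs. (2)–(3) if $\tilde H=H$ and $2\omega\tau+\theta$ is a multiple of $\ell$. Choose an integer $J$ with $|J\ell-2\omega_0\tau|\le\ell$, and set

$$\tilde\omega=\frac{J\ell-\theta}{2\tau},\qquad\text{so that}\quad|\tilde\omega-\omega_0|\le\frac{3\ell}{2\tau}.$$

For $\tau\ge3\ell/(2r_0\Gamma)$, the map $(H,\omega)\mapsto(\tilde H,\tilde\omega)$ sends $\mathcal K$ continuously into a compact subset of itself. Schauder's theorem gives a fixed point, which is the required solution. Using the root $\rho_0$ for both outer lasers gives a synchronized solution, and using two different roots gives an unsynchronized one. We have proved the following.

**Result 2.** *Fix $P>0$, $\delta_1\ne0$ and $\eta>0$, and let $g^2=P$. There are $\epsilon_0,K>0$ such that, for $0<\epsilon<\epsilon_0$ and every $\tau\ge K/\epsilon$, Eqs. (2)–(3) have a nonconstant synchronized periodic solution with*

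$$\lambda_\perp\ge\frac{\epsilon a_1}2\left[\Lambda(P)-\eta\right].\tag{24}$$

*If $P>P_*$, that is, if $|\delta_2|/\delta_*>1$, this solution can be taken transversely unstable, and there is also a periodic solution with $y_1\not\equiv y_3$.*

The same construction applies to the scaling $\delta_i=\epsilon d_i$ of Ref. [4]. Choose free orbits $u_{\rm o}$ and $u_{\rm m}$ of the outer and middle lasers with a common period $\ell$, and treat all three lasers by Eq. (21) with $\nu=\epsilon$ and $\gamma=k$. For the outer lasers, $W_0=d_2y_{\rm m}$. Suppose their function $M$ has a zero $\theta_0$ of positive slope. For the middle laser, $W_0=2\beta d_1y_{\rm o}(\cdot-\theta_0)$. If its function $M$ has a simple zero, the loop closes as above, with $y_*=y_{\rm m}$ and $\omega_0=1$.

Let $\Pi$ be the monodromy matrix of an outer laser on the resulting solution. Then $\det(\Pi-I)$ is $\nu$ times the Jacobian determinant considered above, and is negative by Eq. (23). Hence $\Pi$ has a real eigenvalue greater than one.

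It remains to find the zeros. For $\beta=1$, use the same orbit of small amplitude $s$ for all lasers. As $s\to0$, the two functions $M/(\pi s^2)$ converge in $C^1$ to $d_2\sin\theta-a_1$ and $2d_1\sin(\theta-\theta_0)-a_2$. The zeros exist if $d_2>a_1$ and $2d_1>a_2$.

For general $\beta$, fix any $\ell>2\pi\max(1,1/\beta)$. Each free orbit and its intensity are even and strictly decreasing on a half period, so their first Fourier coefficients are nonzero. The first integral in Eq. (22) is thus $d_i$ times a nonconstant analytic function of mean zero. Such a function has finitely many critical values, so it crosses every sufficiently small positive level with positive slope. The zeros therefore exist for all large $d_1,d_2$.

**Result 3.** *Let $\delta_i=\epsilon d_i$ with $d_1,d_2$ fixed and sufficiently large. For $\beta=1$ it suffices that $d_2>a_1$ and $2d_1>a_2$. There are $\epsilon_0,K>0$ such that, for $0<\epsilon<\epsilon_0$ and every $\tau\ge K/\epsilon$, Eqs. (2)–(3) have a synchronized periodic solution with $\lambda_\perp>0$.*

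## V. Discussion

Results 1 and 2 determine the worst transverse exponent of the relay. At fixed $g\neq0$ and $\delta_1\ne0$, the supremum over all delays and all synchronized solutions is

$$\sup\lambda_\perp=\frac{\epsilon a_1}{2}\left[\Lambda\!\left(\frac{\delta_2^2}{3(\epsilon a_1)^3}\right)+o(1)\right]\qquad(\epsilon\to0).$$

Below the threshold (1), every synchronized orbit is transversely stable. This excludes the mechanism of bubbling described in Ref. [7].

References [3,4] identified dissipation in the outer lasers as the cause of synchronization, and our results make that picture quantitative. Their conclusion about long delays does not hold as stated. The orbits of Sec. IV have bounded period and amplitude as $\tau\to\infty$, so they eventually satisfy the criterion of Ref. [4], $4\epsilon(a_1+b_1\bar Y)\tau/T>|X|_{\max}$, where $\bar Y$ is the mean of $y_1$ and $|X|_{\max}$ is the maximum of $|x_1|$. Yet above the threshold they are unstable.

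The threshold does not involve $\delta_1$, so a relay can be made reliable by using a weak outgoing link and a strong return link. For $\beta=1$, fixed $\delta_1$ and $\delta_2$ a fixed fraction of $\delta_*$, the product $\delta_1\delta_2$ exceeds the oscillation threshold $\epsilon^2a_1a_2/2$ of Ref. [4] by a factor of order $\epsilon^{-1/2}$. Result 2 shows that large sustained pulses occur in the synchronized regime for every $\beta$. With equal couplings, by contrast, $\delta_*$ lies below the onset of oscillations.

Several limitations remain. The results are asymptotic in $\epsilon$, and we have not computed $\epsilon_0$. The transient time $t_*$ may depend on the delay and the history. Result 1 applies to all solutions, including any chaotic ones, but we have not proved that chaos occurs. The orbits of Sec. IV need not lie on an attractor, so they do not contradict the synchronization seen in simulations at larger coupling [4]. It would be useful to know at what coupling unsynchronized attractors first appear, and whether the fiber lasers of Ref. [4] have a comparable threshold.
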